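\documentclass[11pt]{llncs}
\usepackage{amssymb,amsmath,fullpage}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\EL}{{\sf EL}}
\newcommand{\MPi}{\underline{\sf MP}}
\newcommand{\MPs}{\overline{\sf MP}}
\newcommand{\Pre}{{\sf Pre}}
\newcommand{\Ach}{{\sf Ach}}
\newcommand{\Dist}{{\sf Dist}}
\newcommand{\Last}{{\sf Last}}
\newcommand{\pr}{{\sf pr}}
\renewcommand{\qed}{\hfill\ensuremath{\Box}}

\title{Generalized Mean-payoff Games\\ with Simultaneous Moves and Chance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In concurrent stochastic games, two players choose actions simultaneously and
the next state is random. We solve these games for multiple long-run objectives,
under arbitrary strategies and with no assumption on the transitions.

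We first consider any conjunction of lim-inf mean-payoff thresholds, lim-sup
mean-payoff thresholds and a parity condition. We show that the optimal
probability of winning is an algebraic number that can be computed exactly, and
that it can be compared with a rational in PSPACE when the number of priorities
is fixed. We then show that the Pareto curve of any finite list of expected
mean-payoffs and such winning probabilities can be computed to any precision.
This follows from a reduction, valid for all bounded prefix-independent payoffs,
of a multi-objective game to one finite game with a single objective.
\end{abstract}

\section{Introduction}

\noindent{\em Generalized mean-payoff games.}
A controller usually has to meet several long-run requirements at once.
Chatterjee, Doyen, Henzinger and Raskin~\cite{CDHR10} modeled this by games on
graphs with vectors of weights, where Player~1 must keep the average of every
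coordinate above a threshold. They settled the case of finite-memory strategies
and asked two questions: how to solve the games under arbitrary strategies, and
how to compute or approximate the Pareto curve. For deterministic turn-based
games, the answers are in~\cite{VCDHRR15} and~\cite{BR15}.

\smallskip\noindent{\em Simultaneous moves and chance.}
The general finite-state model of interaction with perfect observation is the
\emph{concurrent stochastic game}. It contains graph games, Markov decision
processes and turn-based stochastic games, and it is the model needed when
components move synchronously. With one state and vectors of weights it is the
setting of Blackwell's approachability theorem~\cite{Bla56}. With many states
and one weight it is the setting of the theorem of Mertens and
Neyman~\cite{MN81}. We answer both questions of~\cite{CDHR10} for mean-payoff
objectives in this model.

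There are two obstacles. The first is that Player~1 may be able to defend an
average only by repeatedly risking an irreversible transition. The probability
of winning is then not the probability of reaching a winning region
(Remark~\ref{rem:big}). The second is that a trade-off between expectations must
be renegotiated after every random outcome. The adjustments can be arbitrarily
small and arbitrarily many, so rounding each of them to a grid lets the errors
accumulate.

\smallskip\noindent{\em Contributions.}
Our results hold for every finite concurrent stochastic game.

\noindent
First, for any conjunction of lim-inf thresholds, lim-sup thresholds and a parity
condition, the value is algebraic and can be computed exactly
(Theorem~\ref{thm:value}). The decision problem is in PSPACE for a fixed number
of priorities, and in particular for generalized mean-payoff objectives of any
dimension. Some restriction on the objective is necessary, since arbitrary
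Boolean combinations of thresholds are undecidable already on
graphs~\cite{Vel15}.

\noindent
Second, for any $m$ bounded prefix-independent payoffs, the achievable vectors of
expectations are determined up to $\eps$ by one finite game with one Boolean
objective (Theorem~\ref{thm:reduction}). Its number of states depends only on
$m$, $\eps$ and the number of original states. It does not depend on the
transition probabilities or on the payoffs.

\noindent
Third, the Pareto curve can be computed to any precision for every list made of
expected mean-payoffs and probabilities of the objectives above
(Theorem~\ref{thm:pareto}). This covers multiple $\omega$-regular objectives,
percentile queries, and their combinations with expectations.

\smallskip\noindent{\em Related works.}
For concurrent games, algorithms are known for the expectation of one
mean-payoff~\cite{CMH08,AC26} and for one $\omega$-regular
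objective~\cite{dAM04}. For the probability of meeting one mean-payoff threshold,
\cite{CI15} solves the qualitative problems when the threshold is the largest
weight. For turn-based stochastic games, conjunctions of thresholds are solved
in~\cite{BKTW15,CD16}, and Pareto curves of reachability objectives are
approximated in~\cite{CFKSW13,ACKWW20}. The combination of several thresholds
with parity is reported as open in~\cite{Naj26}. Approachability in stochastic
games has been studied through sufficient conditions and necessary
conditions~\cite{Mil06}, and in subclasses of absorbing games~\cite{FLP18}.
We know of no published algorithm for either of our problems in general
concurrent games.

Several ingredients come from earlier work. The reduction of a vector objective
to scalar directions is Blackwell's~\cite{Bla56}, and was brought to graph games
in~\cite{CV13}. Lemma~\ref{lem:counters} is a vector version of the counter
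strategy of~\cite{MN81}; another link between these two theories appears
in~\cite{KWZ23}. The induction on priorities follows~\cite{dAM04}, with
alternating phases as in~\cite{CHJ05}. Vectors of promised payoffs serve as memory
in~\cite{CFKSW13}. The closest result to Theorem~\ref{thm:reduction} is
Ziliotto's discretization of belief martingales in absorbing
games~\cite{Zil21}, which bounds their total variation. We need no such bound.
We use instead the doubling of variables from the theory of viscosity
solutions~\cite{CIL92}, together with a choice of scale at which small
adjustments can be ignored (Lemma~\ref{lem:select}).

\section{Concurrent Games with Multiple Objectives}\label{sec:def}

\noindent{\bf Game structures.}
We write $\Dist(X)$ for the set of distributions on a finite set $X$. A
\emph{game structure} $G=(S,\Sigma_1,\Sigma_2,\delta)$ has a finite set $S$ of
$n$ states, finite action sets $\Sigma_1,\Sigma_2$, and a rational transition
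function $\delta:S\times\Sigma_1\times\Sigma_2\to\Dist(S)$. In round $t\ge0$ the
players simultaneously choose $\alpha_t\in\Sigma_1$ and $\beta_t\in\Sigma_2$, and
$s_{t+1}$ is drawn from $\delta(s_t,\alpha_t,\beta_t)$. By duplicating actions we
may let the action sets depend on the state. For $u\in\mathbb R^S$, let
\[
 \Pre(u)(s)=\max_{\xi\in\Dist(\Sigma_1)}\ \min_{\beta\in\Sigma_2}\
 \sum_{\alpha,s'}\xi(\alpha)\,\delta(s,\alpha,\beta)(s')\,u(s').
\]
Vectors are compared coordinatewise, and $|\cdot|$ is the Euclidean norm.

\smallskip\noindent{\bf Strategies.}
A \emph{history} is a sequence $h_t=s_0\alpha_0\beta_0\dots s_t$, and
$\Last(h_t)=s_t$. A strategy maps histories to distributions on actions. We use
$\sigma$ for Player~1 and $\tau$ for Player~2. Some strategies below keep a
private random memory. By Kuhn's theorem this adds no power.

\smallskip\noindent{\bf Payoffs and objectives.}
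A \emph{payoff} is a Borel function $f:S^\omega\to[0,1]$. Its \emph{value} at $s$
is $\sup_\sigma\inf_\tau\E_s^{\sigma,\tau}f$. The two operators
commute~\cite{Mar98}, although we do not use this. A payoff is
\emph{prefix-independent} if $f(s_0s_1\dots)=f(s_1s_2\dots)$. The value of a set
of plays is the value of its indicator.

Given rational weights $w:S\to[-1,1]^k$, let
\[
 \EL_t=\sum_{t'<t}w(s_{t'}),\qquad
 \MPi_i=\liminf_{t\to\infty}\EL^i_t/t,\qquad
 \MPs_i=\limsup_{t\to\infty}\EL^i_t/t,
\]
where $\EL_t^i$ is coordinate $i$ of $\EL_t$. Given also priorities
$\pr:S\to\{0,\dots,d\}$ and a partition $I,J$ of $\{1,\dots,k\}$, the
\emph{generalized mean-payoff parity objective} is
\[
 \Omega=\{\limsup_t\pr(s_t)\text{ is even}\}\ \cap\
 \bigcap_{i\in I}\{\MPi_i\ge0\}\ \cap\ \bigcap_{j\in J}\{\MPs_j\ge0\}.
\]
For $d=0$ this is a generalized mean-payoff objective. Other rational thresholds
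are obtained by shifting and scaling the weights, and weights on transitions by
recording the last transition in the state. Any $\omega$-regular condition can
replace the parity condition, by a product with a deterministic parity
automaton~\cite{Tho97}.

\smallskip\noindent{\bf Computational problems.}
\begin{itemize}
\item The \emph{value problem} asks for the value of $\Omega$ at a given state.
Its decision version asks whether this value is at least a given rational.
\item For payoffs $f_1,\dots,f_m$, the set of \emph{achievable} vectors is
\[
 \Ach(s)=\{a\in[0,1]^m\mid\exists\sigma\ \forall\tau\ \forall i:\
 \E_s^{\sigma,\tau}f_i\ge a_i\}.
\]
The \emph{Pareto problem} asks, given $s$ and a rational $\eps>0$, for a finite
set $P\subseteq\Ach(s)$ such that every $a\in\Ach(s)$ satisfies
$a\le a'+\eps\one$ for some $a'\in P$.
\end{itemize}

\smallskip\noindent{\bf Tools.}
We use two classical results.

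\begin{theorem}[\cite{BK76,MN81}]\label{thm:MN}
Let $g:S\to\mathbb R$, and for $\lambda\in(0,1)$ let $v_\lambda$ be the unique
solution of $v=\lambda g+(1-\lambda)\Pre(v)$. Then
$v_0=\lim_{\lambda\to0}v_\lambda$ exists. For all $s$ and $\eps>0$, Player~2 has
a strategy $\tau$ such that
$\E_s^{\sigma,\tau}[\limsup_t\frac1t\sum_{t'<t}g(s_{t'})]\le v_0(s)+\eps$ for
all $\sigma$.
\end{theorem}

\begin{theorem}[\cite{Ren92,BCR98}]\label{thm:reals}
The first-order theory of the real field has effective quantifier elimination.
Sentences with a bounded number of quantifier alternations can be decided in
PSPACE. If a function $e$ is definable with real parameters and $e(\lambda)\to0$
as $\lambda\to0^+$, then $e(\lambda)=O(\lambda^c)$ for some $c>0$.
\end{theorem}

The \emph{guarantee} of $\sigma$ for a payoff $f$ after a history $h$ is the
infimum $\varphi(h)$, over all $\tau$, of the expectation of $f$ when the play is
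continued from $h$ with $\sigma$ and $\tau$. Consider a random play adapted to a
filtration that may carry further information. We say that it \emph{follows}
$\sigma$ if, given the past and $\beta_t$, the pair $(\alpha_t,s_{t+1})$ has law
$\sigma(h_t)(\alpha)\,\delta(s_t,\alpha,\beta_t)(s')$.

\begin{lemma}\label{lem:guarantee}
(a) For all $h$ and $\beta$ we have
$\varphi(h)\le\sum_{\alpha,s'}\sigma(h)(\alpha)\,
\delta(\Last(h),\alpha,\beta)(s')\,\varphi(h\alpha\beta s')$.
(b) If a random play follows $\sigma$, then $\varphi(h_t)$ converges almost
surely to a limit $\varphi(h_\infty)\le f$, and
$\E\,\varphi(h_T)\ge\varphi(h_0)$ for every stopping time $T\le\infty$.
\end{lemma}

\begin{proof}
For (a), Player~2 can play $\beta$ and then an almost best reply. By (a),
$\varphi(h_t)$ is a bounded submartingale, which gives convergence and optional
stopping. The play has the law induced by $\sigma$ and $\tau$, where $\tau(h)$ is
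the law of $\beta_t$ given $h_t=h$. Hence $\varphi(h_t)\le\E[f\mid h_t]$, and the
right side tends to $f$ by L\'evy's theorem. \qed
\end{proof}

\section{Exact Values under Arbitrary Strategies}\label{sec:value}

This section solves the value problem.

\begin{theorem}\label{thm:value}
In every game structure, the value of a generalized mean-payoff parity objective
is a real algebraic number that can be computed exactly. For fixed $d$, the
decision version of the value problem is in PSPACE.
\end{theorem}

We first define \emph{safe} vectors through one-dimensional discounted games. We
show that values are safe (Lemma~\ref{lem:safe}), and that Player~1 can preserve
a safe vector while defending several averages (Lemma~\ref{lem:counters}). An
induction on priorities then characterizes the value (Lemma~\ref{lem:fix}).

Fix $\Omega$. By adding a zero coordinate, assume $J\neq\emptyset$. For
$Z\subseteq S$, let $T_Z$ be the time of the first visit to $Z$. For
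$x\in[0,1]^S$, let $f_{Z,x}$ be the payoff equal to $x(s_{T_Z})$ if
$T_Z<\infty$, and to $\one_\Omega$ otherwise. Let $V_Z(x)\in[0,1]^S$ be its
value. The map $V_Z$ is monotone and $1$-Lipschitz for the maximum norm, and
$V_Z(x)$ agrees with $x$ on $Z$. We want $V_\emptyset$.

\smallskip\noindent{\bf Safe vectors.}
Given $Z$ and $u\in[0,1]^S$, call $s$ \emph{live} if $s\notin Z$ and $u(s)>0$.
Let $N$ be a nonempty set of dimensions, $\omega\in(0,1]$, $q\in\Dist(N)$ and
$\lambda\in(0,1)$. Let $v_{\lambda,q}$ be the unique solution of the contracting
system
\begin{equation}\label{eq:safe}
 v(s)=\begin{cases}
 \lambda\big(u(s)+\omega\,q\cdot w(s)\big)+(1-\lambda)\min\{u(s),\Pre(v)(s)\}
   &\text{if $s$ is live,}\\
 u(s)&\text{otherwise.}
 \end{cases}
\end{equation}
The vector $u$ is \emph{$(Z,N)$-safe} if there is $\omega$ such that
$\lim_{\lambda\to0}v_{\lambda,q}=u$ for all $q\in\Dist(N)$. It is
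\emph{$Z$-safe} if it is $(Z,I\cup\{j\})$-safe for every $j\in J$.

\begin{lemma}\label{lem:safe}
For all $Z$ and $x$, the vector $u=V_Z(x)$ is $Z$-safe.
\end{lemma}

\begin{proof}
Let $\omega$ be the least positive entry of $u$, or $1$ if there is none. Fix
$j\in J$ and $q\in\Dist(I\cup\{j\})$. System~\eqref{eq:safe} is the equation of
Theorem~\ref{thm:MN} for the following game. A state $s$ that is not live is
absorbing with reward $u(s)$. A live state $s$ has reward
$u(s)+\omega\,q\cdot w(s)\ge0$, and there Player~2 has an extra action
\emph{quit}, which leads to an absorbing state with reward $u(s)$.

Let $\sigma$ be $\eps$-optimal for $f_{Z,x}$ from $s_0$, with guarantee
$\varphi$. Use it in the new game against any strategy. Let $T$ be the first time
at which the state is not live or Player~2 quits, and let $\bar g$ be the lim-sup
average reward. To apply Lemma~\ref{lem:guarantee}, continue the play in $G$ from
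time $T$ with $\sigma$ and arbitrary actions of Player~2. Since $\Omega$ is
prefix-independent, $\varphi(h_t)\le u(s_t)$ for all finite $t\le T$. We check
that $\bar g\ge\varphi(h_T)$ almost surely.
\begin{itemize}
\item If $T<\infty$, then $\bar g=u(s_T)\ge\varphi(h_T)$.
\item If $T=\infty$ and $\Omega$ fails, then $\varphi(h_\infty)=0\le\bar g$.
\item If $T=\infty$ and $\Omega$ holds, then $\limsup_t q\cdot\EL_t/t\ge0$,
because $q$ involves at most one dimension of $J$. Hence
$\bar g\ge\liminf_t u(s_t)\ge\varphi(h_\infty)$.
\end{itemize}
Thus $\E\bar g\ge u(s_0)-\eps$, and Theorem~\ref{thm:MN} gives
$\lim_\lambda v_{\lambda,q}\ge u$. Finally, \eqref{eq:safe} gives
$v_{\lambda,q}\le u+\lambda\one$. \qed
\end{proof}

The next strategy keeps one counter per dimension. The gradient of a potential
of the counters selects both the direction $q$ and the discount rate $\lambda$.

\begin{lemma}\label{lem:counters}
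Let $u$ be $(Z,N)$-safe and $\eps\in(0,1)$. There is a constant $C$ such that,
for every $s_0$ and every integer $t^*\ge1$, Player~1 has a strategy and a
bounded stopping time $T$ with the following properties against every $\tau$.
\begin{enumerate}
\item All states before time $T$ are live, and either $T\ge t^*$ or $s_T$ is not
live.
\item $\E\,u(s_T)\ge u(s_0)-\eps$.
\item With probability at least $1-\eps$, we have $\EL^i_t\ge-C-\eps t$ for all
$i\in N$ and $t\le T$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof, states that are not live are made absorbing with weight zero. Let
$e(\lambda)=\max_q\|v_{\lambda,q}-u\|_\infty$. The maps $q\mapsto v_{\lambda,q}$
are Lipschitz uniformly in $\lambda$, so $e(\lambda)\to0$. By
Theorem~\ref{thm:reals}, there is $\gamma\in(0,1/2)$ with
$e(\lambda)\le\lambda^{2\gamma}$ for all small $\lambda$.

\smallskip\noindent\emph{The strategy.}
Player~1 keeps counters $R\in[M,\infty)^N$, initially all equal to a large number
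$M$, and plays in blocks. At the start of a block she defines $p$, $\lambda$,
$q\in\Dist(N)$ and $\ell$ by
\[
 p_i=\gamma R_i^{-1-\gamma},\qquad \omega\lambda q=p,\qquad
 \ell=\lceil\lambda^{\gamma-1}\rceil.
\]
For $\ell$ rounds she plays mixed actions that attain $\Pre(v_{\lambda,q})$. Let
$\Delta_i$ be the weight of the block in dimension $i$, plus $\eps\ell/2$. The
new counters are $R'_i=\max\{M,R_i+\Delta_i\}$.

Let $\rho=\min_iR_i$. Then $\lambda=\Theta(\rho^{-1-\gamma})$ and
$\ell=\Theta(\rho^{1-\gamma^2})$. All asymptotic estimates here are for
$M\to\infty$ and are uniform in $R$. In particular
$|\Delta_i|\le2\ell\le\rho/2$.

\smallskip\noindent\emph{One block.}
Write $v=v_{\lambda,q}$. By~\eqref{eq:safe}, each round from a state $s$ to a
random state $s'$ satisfies
\[
 (1-\lambda)\big(\E\,v(s')-v(s)\big)+p\cdot w(s)\ \ge\
 \lambda\big(v(s)-u(s)\big)\ \ge\ -\lambda e(\lambda).
\]
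Sum this over the block, and let $s,s'$ now be its first and last states.
Conditionally on the past,
\[
 \E[u(s')-u(s)+p\cdot\Delta]\ \ge\
 \omega\eps\lambda\ell/2-\lambda\ell\,e(\lambda)-2e(\lambda)-\lambda\ =\
 (\omega\eps/2-o(1))\,\lambda\ell,
\]
because $\lambda\ell\ge\lambda^\gamma$. Let $\Phi(R)=\sum_iR_i^{-\gamma}$. This
function is decreasing and has gradient $-p$, so Taylor's formula gives
\[
 \Phi(R')\le\Phi(R+\Delta)\le\Phi(R)-p\cdot\Delta+O(\lambda\ell^2/\rho)
 =\Phi(R)-p\cdot\Delta+o(\lambda\ell).
\]
Let $W_\nu$, $\lambda_\nu$ and $\ell_\nu$ be the values of $u(s)-\Phi(R)$,
$\lambda$ and $\ell$ at the start of block $\nu\ge0$. Fix $M$ so large that
$\Phi\le\eps$ and
\[
 \E[W_{\nu+1}-W_\nu\mid\text{past}]\ge\omega\eps\lambda_\nu\ell_\nu/4.
\]
Then $W$ is a submartingale in $[-1,1]$, and
$\E\sum_\nu\lambda_\nu\ell_\nu\le8/(\omega\eps)$.

\smallskip\noindent\emph{The three properties.}
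Let $T$ be the first block boundary at or after $t^*$, or the first visit to a
state that is not live if this comes earlier. The counters are at most $M+2t$ at
time $t$, so $T$ is bounded. Property~1 is clear. Property~2 follows by optional
stopping, since $\Phi\ge0$ and $W_0\ge u(s_0)-\eps$.

The maximum in the definition of $R'_i$ raises the counter by at most $2\ell$.
It does so only when $\rho\le2M$, and then $\lambda$ is at least a constant
$\lambda_*>0$. So the total raise of each counter is at most
$(2/\lambda_*)\sum_\nu\lambda_\nu\ell_\nu$. By Markov's inequality, this is at
most some constant $C_0$ with probability at least $1-\eps$. On this event,
$R_i\ge M$ gives $\EL^i_t\ge-C_0-\eps t/2$ at every block boundary $t$. The block
containing an arbitrary time $t$ has length $O((M+2t)^{1-\gamma^2})$, which is at
most $C_1+\eps t/2$ for a constant $C_1$. Take $C=C_0+C_1$. \qed
\end{proof}

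To alternate between the mean-payoff and parity conditions, we must bound the
deficit incurred while playing for parity. We carry this bound through the
induction. Let
\[
 f^{\eps,C}_{Z,x}=f_{Z,x}\cdot
 \one\{\EL^i_t\ge-C-\eps t\text{ for all $i\in I$ and all finite $t\le T_Z$}\}.
\]
We say that Player~1 \emph{secures} $u$ in $(Z,x)$ if for every $\eps>0$ there is
$C$ such that, from every $s$, she has a strategy with
$\E f^{\eps,C}_{Z,x}\ge u(s)-\eps$ against all $\tau$. This implies
$u\le V_Z(x)$. Let $Z_c=\{s\mid\pr(s)>c\}$, so that $Z_{-1}=S$ and
$Z_d=\emptyset$.

\begin{lemma}\label{lem:fix}
Let $0\le c\le d$, $Z=Z_c$, $Z'=Z_{c-1}$ and $x\in[0,1]^S$. For $u\in[0,1]^S$,
let $x^u$ be equal to $x$ on $Z$ and to $\Pre(u)$ elsewhere, and let
$H(u)=V_{Z'}(x^u)$.
\begin{enumerate}
\item If $c$ is odd, then $V_Z(x)$ is the least $u$ with $H(u)\le u$.
\item If $c$ is even, then $V_Z(x)$ is the greatest $Z$-safe $u$ with
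$u\le H(u)$.
\end{enumerate}
In both cases Player~1 secures $V_Z(x)$ in $(Z,x)$.
\end{lemma}

\begin{proof}
By induction on $c$, Player~1 secures $H(u)$ in $(Z',x^u)$ for every $u$. For
$c=0$ this is trivial, since $Z'=S$. The states of $Z'\setminus Z$ are those of
priority $c$.

\smallskip\noindent\emph{Odd priority.}
The map $H$ is monotone and continuous. So the sequence $u_0=0$,
$u_{\nu+1}=H(u_\nu)$ increases to the least $u$ with $H(u)\le u$. Player~1
secures each $u_\nu$ in $(Z,x)$, by induction on $\nu$. To secure $u_{\nu+1}$,
she first secures $H(u_\nu)$ in $(Z',x^{u_\nu})$. If priority $c$ is reached, she
plays one round attaining $\Pre(u_\nu)$ and then secures $u_\nu$. With error
$\eps/2$ in both parts, the sum of the two constants plus $1$ is a valid constant
for error $\eps$. Since $u_\nu\to u$, she secures $u$.

Conversely, fix $\sigma$ and $\eps$. Player~2 plays in phases $\nu=1,2,\dots$
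Suppose phase $\nu$ starts in $s$. He replies to the continuation of $\sigma$ so
that $f_{Z',x^u}$ has expectation at most $u(s)+\eps2^{-\nu}$. If a state $s'$ of
priority $c$ is reached, he ends the phase with an action after which $u$ has
expectation at most $\Pre(u)(s')$. Let $W_\nu$ be the value of $u$ at the start
of phase $\nu$. If this phase never starts, let $W_\nu=f_{Z,x}$. Then
$\E W_{\nu+1}\le\E W_\nu+\eps2^{-\nu}$. A play with infinitely many phases avoids
$Z$ and violates the parity condition, so $f_{Z,x}\le\liminf_\nu W_\nu$ on every
play. Fatou's lemma gives $\E f_{Z,x}\le u(s_0)+\eps$. Hence $V_Z(x)=u$.

\smallskip\noindent\emph{Even priority: the value satisfies the conditions.}
Let $u=V_Z(x)$, which is $Z$-safe by Lemma~\ref{lem:safe}. Let $\varphi$ be the
guarantee of a strategy $\sigma$ for $f_{Z,x}$, and let $T=T_{Z'}$. If
$s_T\in Z$, then $\varphi(h_T)=x(s_T)$. If $s_T$ has priority $c$, then
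$\varphi(h_T)\le\Pre(u)(s_T)$ by Lemma~\ref{lem:guarantee}(a). If $T=\infty$,
then $\varphi(h_T)\le\one_\Omega$ almost surely. Hence
$\E f_{Z',x^u}\ge\varphi(h_0)$ against every $\tau$. The supremum over $\sigma$
gives $u\le H(u)$.

\smallskip\noindent\emph{Even priority: the conditions suffice.}
Let $u$ be any $Z$-safe vector with $u\le H(u)$. We show that Player~1 secures
$u$. Fix $\eps\in(0,1)$, and let $\eps_\nu=\eps2^{-\nu}/3$ for $\nu\ge1$. Let
$C_\nu\ge0$ be a constant that is valid, with error $\eps_\nu$, both in
Lemma~\ref{lem:counters} for all sets $I\cup\{j\}$ and for securing $H(u)$ in
$(Z',x^u)$. Let $j_1,j_2,\dots$ enumerate $J$ cyclically. Phase $\nu$ starts at a
time $t_\nu$ and has three parts.
\begin{enumerate}
\item[(i)] Play the strategy of Lemma~\ref{lem:counters} until its stopping time,
with $N=I\cup\{j_\nu\}$, error $\eps_\nu$ and
$t^*=\lceil(t_\nu+C_\nu+C_{\nu+1}+1)/\eps_\nu\rceil$. If the last state is not
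live, stop.
\item[(ii)] Secure $H(u)$ in $(Z',x^u)$ with error $\eps_\nu$, until $Z'$ is
reached. If $Z$ is reached, stop.
\item[(iii)] In the state of priority $c$ just reached, play one round attaining
$\Pre(u)$.
\end{enumerate}
After a stop, Player~1 plays arbitrarily. Call the phase \emph{clean} if, in
each of (i) and (ii), the weight of the first $t$ rounds of that part is always
at least $-C_\nu-\eps_\nu t$. This refers to the dimensions $I\cup\{j_\nu\}$
in~(i), and to $I$ in~(ii).

Let $W_\nu=0$ if some phase before $\nu$ is not clean. Otherwise, let
$W_\nu=u(s_{t_\nu})$ if phase $\nu$ starts. If it does not start, let $W_\nu$ be
$u(s)$ after a stop at $s$ in~(i), $x(s)$ after a stop at $s$ in~(ii), and
$\one_\Omega$ if (ii) lasts forever. In expectation, part~(i) loses at most
$2\eps_\nu$. Parts (ii) and (iii) together lose at most $\eps_\nu$, because
$H(u)\ge u$. So $\E W_{\nu+1}\ge\E W_\nu-3\eps_\nu$, and therefore
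$\E\limsup_\nu W_\nu\ge u(s_0)-\eps$.

It remains to show that $\limsup_\nu W_\nu\le f^{\eps,C_1}_{Z,x}$. We may assume
that all phases are clean and that there is no stop outside $Z$, as otherwise the
left side is $0$. Once part~(i) of phase $\nu$ is completed, its length times
$\eps_\nu$ is at least $C_\nu+1+C_{\nu+1}$. This pays for the constant
of~(ii), the round~(iii), and the constant of the next part~(i). Let $\nu(t)$ be
the phase of round $t$. For $i\in I$ and $t\le T_Z$ we get
\begin{equation}\label{eq:deficit}
 \EL^i_t\ \ge\ -C_1-2\sum_{t'<t}\eps_{\nu(t')}\ \ge\ -C_1-\eps t.
\end{equation}
If there are finitely many phases, the claim follows, since $u\le H(u)=x$ on $Z$.

If there are infinitely many phases, then $Z$ is avoided and priority $c$ occurs
infinitely often. By~\eqref{eq:deficit}, $\MPi_i\ge0$ for $i\in I$. At the time
$t$ when part~(i) of phase $\nu$ ends, we have
$\EL_t^{j_\nu}\ge-t_\nu-C_\nu-\eps_\nu t\ge-2\eps_\nu t$. So $\MPs_j\ge0$ for
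$j\in J$. The play is in $\Omega$, and $f^{\eps,C_1}_{Z,x}=1$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:value}]
The relation $y=\Pre(u)$ has an existential definition over the reals, which
guesses optimal mixed actions for both players. So $Z$-safety has a definition of
polynomial size with a bounded number of alternations. By Lemma~\ref{lem:fix},
the relation $y\le V_{Z_c}(x)$ is equivalent to
\begin{align*}
 &\exists u\ \big(y\le u\ \wedge\ u\text{ is $Z_c$-safe}\ \wedge\ u\le H(u)\big)
   &&\text{for even $c$,}\\
 &\forall u\ \big(\forall y'\,(y'\le H(u)\to y'\le u)\ \to\ y\le u\big)
   &&\text{for odd $c$,}
\end{align*}
where variables range over $[0,1]^S$. Each line uses the relation for $c-1$ once.
We obtain a definition of $y\le V_\emptyset$ with rational coefficients,
polynomial size and $O(d+1)$ alternations. Now apply Theorem~\ref{thm:reals}.
\qed
\end{proof}

\begin{remark}\label{rem:big}
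A $\emptyset$-safe vector satisfies $u\le\Pre(u)$. So without parity, the value is
simply the greatest $\emptyset$-safe vector. As an illustration, take the Big
Match~\cite{BF68}. If Player~1 waits, she earns $0$ against \emph{left} and $1$
against \emph{right}. If she commits, she earns $1$ forever against \emph{left}
and $0$ forever against \emph{right}. For a threshold $z\in(0,1)$, the greatest
safe entry at the initial state is $1-z$. Yet the value of reaching the winning
absorbing state is $0$.
\end{remark}

\section{Approximation of Pareto Curves}\label{sec:pareto}

This section solves the Pareto problem. We derive Theorem~\ref{thm:pareto} from
Theorem~\ref{thm:value} and a general reduction (Theorem~\ref{thm:reduction}).

\begin{theorem}\label{thm:pareto}
Let each of $f_1,\dots,f_m$ be a lim-inf or lim-sup mean-payoff with weights in
$[0,1]$, or the indicator of a generalized mean-payoff parity objective. Then the
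Pareto problem is computable in every game structure. If no parity condition
occurs, it can be solved in exponential space, with $\eps$ given in binary.
\end{theorem}

\noindent{\bf The promise game.}
Let $f=(f_1,\dots,f_m)$ be any prefix-independent payoffs. Fix a rational
$\eps\in(0,1/2]$ and the constants
\[
 \eta=\frac{\eps}{8m},\quad L=\Big\lceil\frac{16}{\eps^2}\Big\rceil,\quad
 \kappa=\frac{\eta}{12L},\quad
 \Lambda=\Big\lceil\frac{100m^2}{\kappa^2}\Big\rceil,\quad
 K=\Big\lceil\frac{21L}{\eta}\Big\rceil,\quad \Gamma=(\Lambda+2)K.
\]
Let $\theta=1/\lceil16Lm\Gamma^n/\eps\rceil$, and let
$B=\theta\mathbb Z^m\cap[-1,2]^m$ be the set of \emph{promises}. Then
$|B|=(m/\eps)^{O(nm)}$.

A round of the \emph{promise game} starts in a pair $(b,s)\in B\times S$ and has
two steps.
\begin{enumerate}
\item Player~1 chooses a distribution on $B$ with mean $b$, and $b$ is replaced
by a sample.
\item Player~1 chooses $\xi\in\Dist(\Sigma_1)$ and, for each $\beta\in\Sigma_2$,
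a distribution $\mu_\beta$ of triples $(\alpha,s',b')$. Under $\mu_\beta$, the
pair $(\alpha,s')$ must have law $\xi(\alpha)\delta(s,\alpha,\beta)(s')$, and
$b'\in B$ must have mean $b$. Simultaneously Player~2 chooses $\beta$. The next
pair $(b',s')$ is drawn from $\mu_\beta$.
\end{enumerate}
In each step the choices of Player~1 form a rational polytope, and the transition
is linear in her choice. We take the vertices as her actions. This gives a finite
game structure with $2n|B|$ states.

Under any strategies, the promises form a martingale in the finite set $B$. So
they are almost surely eventually equal to some $b_\infty$. Player~1 wins if
$b_\infty$ exists and
\[
 f(s_0s_1\dots)\ge b_\infty-\eps\one.
\]
Let $U(b,s)$ be the value of this objective at the start of a round.

\begin{theorem}\label{thm:reduction}
For all prefix-independent payoffs $f_1,\dots,f_m$, all $s\in S$ and all
$b\in B$:
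\begin{enumerate}
\item[(a)] if $U(b,s)\ge1-\eps$, then $\max\{b-4\eps\one,0\}\in\Ach(s)$;
\item[(b)] if $\|a-b\|_\infty\le\theta$ for some $a\in\Ach(s)$, then
$U(b,s)\ge1-\eps$.
\end{enumerate}
\end{theorem}

Part~(b) is the difficult one. We choose a pair $(a,b)$ at which it comes closest
to failing, and imitate real-valued promises by grid promises only near that
pair. Lemma~\ref{lem:round} imitates one adjustment, and Lemma~\ref{lem:select}
chooses the pair.

\smallskip\noindent{\bf Rounding one adjustment.}
For $z\in\mathbb R^m$, let $[z]$ be the random integer vector obtained by rounding
each coordinate up or down so that $\E[z]=z$. Then $|[z]-z|\le\sqrt m$ and
$\Prob([z]\ne0)\le\sqrt m\,|z|$.

\begin{lemma}\label{lem:round}
Let $r>0$, and let $X$ be a finitely supported random vector in $\mathbb R^m$
with mean zero. There is a jointly distributed random vector $Y\in r\mathbb Z^m$
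with mean zero such that $|X-Y|\le\Lambda r$ and
\[
 \E\big[(|X-Y|^2+r^2)\cdot\one\{Y\ne0\text{ or }|X|>\Lambda r\}\big]\ \le\
 \kappa\,\E|X|^2.
\]
\end{lemma}

\begin{proof}
By scaling, let $r=1$. Let $v=\E|X|^2$ and $v_0=(m+1)/\kappa$. If $v\ge v_0$,
take $Y=[X]$.

Otherwise let $M=\Lambda/3$, so that $M\ge16mv_0/\kappa$. Let
$X'=X\one\{|X|>M\}$ and $e=\E X'$. Then $|e|\le v/M\le1$. Take $Y=[X'-e]$. It has
mean zero, and $|X-Y|\le M+1+\sqrt m\le\Lambda$.

The event $|X|>M$ has probability at most $v/M^2$, and on it $|X-Y|^2+1\le5m$.
Given any value of $X$ with $|X|\le M$, we have $Y\neq0$ with probability at most
$\sqrt m\,v/M$, and $|X-Y|^2+1\le2|X|^2+9m$. The expectation in the lemma is
therefore at most
\[
 \frac{5mv}{M^2}+\frac{\sqrt m\,v}{M}(2v_0+9m)\ \le\ \frac{16mv_0}{M}\,v\ \le\
 \kappa v. \tag*{$\Box$}
\]
\end{proof}

\noindent{\bf Choosing a pair and a scale.}
Let $A_s$ be the closure of $\Ach(s)$, and let $D=1-U$. Because of the first step
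of a round, $U(\cdot,s)$ is the concave envelope of the values at the second
step. So $D(\cdot,s)$ is the restriction to $B$ of a convex function.

\begin{lemma}\label{lem:select}
There are $s^*\in S$, $a^*\in A_{s^*}$, $b^*\in B$, a positive multiple $r$ of
$\theta$, and a linear function $\psi$ on $\mathbb R^m\times\mathbb R^m$ with the
following properties. Put $D^*=D(b^*,s^*)$ and
\[
 \Psi(x,y)=\psi(x,y)-\eta|x|^2+
 2L\,(|x-y|^2+r^2)\cdot\one\{y\ne0\text{ or }|x|>(\Lambda+1)r\}.
\]
\begin{enumerate}
\item If $a^*+x\in A_s$ and $b^*+y\in B$, then $D(b^*+y,s)\le D^*+\Psi(x,y)$.
\item If $a\in A_s$, $b\in B$ and $\|a-b\|_\infty\le\theta$, then
$D(b,s)\le D^*+\eps/2$.
\item We have $|a^*-b^*|+(\Lambda+1)r\le\eps$, and $|\Psi(x,0)|\le\eps/2$ for
$|x|\le r$.
\end{enumerate}
\end{lemma}

\noindent The purpose of the lemma is the indicator in $\Psi$: a small adjustment
that is not imitated costs nothing.

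\begin{proof}
Let $\rho_j=m\theta\Gamma^j$ for $0\le j\le n$. All these numbers are at most
$\eps/(16L)$.

\smallskip\noindent\emph{A first maximum.}
Let $(a^0,b^0,s^0)$ maximize $D(b,s)-L|a-b|^2+2\eta|a|^2$ over $s\in S$,
$a\in A_s$ and $b\in B$. Put $D^0=D(b^0,s^0)$. The choice $a=b=0$ shows that the
maximum is nonnegative, and $2\eta|a|^2\le\eps/4$ always holds. Hence
$|a^0-b^0|\le2/\sqrt L\le\eps/2$. Moreover, for $a,b,s$ as in property~2,
\begin{equation}\label{eq:diag}
 D(b,s)\le D^0+Lm\theta^2+\eps/4\le D^0+5\eps/16.
\end{equation}
Let $g_2=-2L(a^0-b^0)$ and $g_1=-g_2-4\eta a^0$, so that $|g_1|\le2L$. For
$a^0+z\in A_s$ and $b^0+y\in B$, define
\[
 F(z,y,s)=D(b^0+y,s)-D^0-g_1\cdot z-g_2\cdot y.
\]
Expanding the squares in the maximality condition gives
\begin{equation}\label{eq:quad}
 F(z,y,s)\le L|z-y|^2-2\eta|z|^2.
\end{equation}
Call $z$ a \emph{contact} of $s$ if $a^0+z\in A_s$ and
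$F(z,0,s)+\eta|z|^2\ge0$. The contacts of a state form a compact set, and $0$ is
a contact of $s^0$.

\smallskip\noindent\emph{Claim: if $\rho\in\{\rho_0,\dots,\rho_n\}$ and $s$ has a
contact $z'$ with $|z'|\le\rho$, then all contacts of $s$ have norm at most
$K\rho$.}
Let $Q(y)=D(b^0+y,s)-D(b^0,s)-g_2\cdot y$. This function is convex, $Q(0)=0$,
and $Q(y)=F(z,y,s)-F(z,0,s)$ for every $z$. Taking $z=z'$ and
using~\eqref{eq:quad}, we get $Q(y)\le9L\rho^2+\eta\rho^2\le10L\rho^2$ for all
$y\in\theta\mathbb Z^m$ with $|y|\le2\rho$. All such $y$ satisfy $b^0+y\in B$.

Now let $y\ne0$ with $b^0+y\in B$. The vector $-\rho y/|y|$ is a convex
combination of points of $\theta\mathbb Z^m$ of norm at most $2\rho$. Convexity
gives $0\le\rho\,Q(y)+|y|\cdot10L\rho^2$, that is, $Q(y)\ge-10L\rho|y|$.

Finally, let $z$ be a contact of $s$ with $|z|\ge\rho$. Choose
$y\in\theta\mathbb Z^m$ with $|y-z|\le\rho$. Then $b^0+y\in B$, since it is
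within $\eps/2+\rho$ of $a^0+z$. Thus
\[
 -\eta|z|^2\le F(z,0,s)=F(z,y,s)-Q(y)
 \le L\rho^2-2\eta|z|^2+10L\rho(|z|+\rho).
\]
So $\eta|z|^2\le21L\rho|z|$, which proves the claim.

\smallskip\noindent\emph{A second maximum.}
For each state that has a contact, consider the least norm of its contacts. At
most $n-1$ of these numbers are positive. So some interval $(\rho_j,\rho_{j+1}]$
with $j<n$ contains none of them. Put $r=K\rho_j$, so that
$\rho_{j+1}=(\Lambda+2)r$. Let $\hat F(z,y,s)=F(z,y,s)+\eta|z|^2$, and let
$(z^*,s^*)$ maximize $\hat F(z,0,s)$ subject to $a^0+z\in A_s$ and
$|z|\le\rho_{j+1}$. The maximum is nonnegative, so $z^*$ is a contact of $s^*$.
By the choice of $j$, the state $s^*$ has a contact of norm at most $\rho_j$. The
claim gives $|z^*|\le r$.

Put $a^*=a^0+z^*$, $b^*=b^0$ and $\psi(x,y)=(g_1-2\eta z^*)\cdot x+g_2\cdot y$.
By the definitions,
\[
 D(b^*+y,s)-D^*=\psi(x,y)-\eta|x|^2+
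 \big(\hat F(z^*+x,y,s)-\hat F(z^*,0,s^*)\big).
\]
If $y=0$ and $|x|\le(\Lambda+1)r$, the last bracket is at most $0$ by maximality.
In all cases, \eqref{eq:quad} bounds it by
$L|z^*+x-y|^2\le2L(|x-y|^2+r^2)$. This proves property~1.

Since $z^*$ is a contact, $D^*\ge D^0-|g_1|r-\eta r^2\ge D^0-3Lr\ge
D^0-3\eps/16$. With~\eqref{eq:diag}, this proves property~2. For property~3, we
have $|a^*-b^*|+(\Lambda+1)r\le\eps/2+\rho_{j+1}\le\eps$, and
$|\Psi(x,0)|\le3Lr\le\eps/2$ for $|x|\le r$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:reduction}]
\emph{Part (a).}
Take a strategy that wins the promise game from $(b,s)$ with probability at least
$1-3\eps/2$. Player~1 simulates it in $G$ and keeps the promises private. She
performs the first step of each round herself. In the second step she draws a
vertex $(\xi,\mu)$ and plays $\xi$. After seeing $\alpha,\beta,s'$, she draws $b'$
from $\mu_\beta(\cdot\mid\alpha,s')$. Against any $\tau$, the simulated play
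follows the given strategy. By Lemma~\ref{lem:guarantee}, it is lost with
probability at most $3\eps/2$. Since $\E b_\infty=b$, $b_\infty\le2\cdot\one$ and
$f\ge0$, we get $\E f_i\ge b_i-\eps-2\cdot3\eps/2=b_i-4\eps$.

\smallskip\noindent\emph{Part (b): real-valued promises.}
Take the objects of Lemma~\ref{lem:select}. By property~2, it suffices to show
that $D^*\le\eps/2$. Let $a_0\in\Ach(s^*)$ satisfy $|a_0-a^*|\le r/2$, and let
$\sigma$ achieve $a_0$ from $s^*$. Let $\varphi_i$ be its guarantee for $f_i$.
Define $a(h_0)=a_0$ and
\[
 a_i(h\alpha\beta s')=a_i(h)\,\varphi_i(h\alpha\beta s')/\bar\varphi_i(h,\beta),
\]
where $\bar\varphi_i(h,\beta)$ is the sum in Lemma~\ref{lem:guarantee}(a) and
$0/0=0$. By induction, $0\le a_i(h)\le\varphi_i(h)$. This has three consequences.
\begin{itemize}
\item By prefix-independence, $a(h)\in\Ach(\Last(h))$.
\item For all $h$ and $\beta$, the increment $X=a(h\alpha\beta s')-a(h)$ has mean
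zero.
\item On a play that follows $\sigma$, almost surely
$f_i\ge\limsup_t a_i(h_t)$ for all $i$.
\end{itemize}

\smallskip\noindent\emph{Part (b): imitation.}
We define a strategy in the promise game from $(b^*,s^*)$. Player~1 privately
maintains a history $h_t$ of $G$. Let $(b_t,s_t)$ be the pair at the start of
round $t$, and put $x_t=a(h_t)-a^*$ and $y_t=b_t-b^*$. Let $T$ be the first time
at which $y_t\ne0$ or $|x_t|>r$.

In a round $t<T$, she leaves the promise unchanged in the first step. For each
$\beta$, she applies Lemma~\ref{lem:round} to the increment $X$ and lets
$\mu_\beta$ be the law of $(\alpha,s',b^*+Y)$. Here $Y$ is generated from $X$
with fresh randomness. By property~3, $b^*+Y$ is within $\eps$ of
$a(h_t)+X\in[0,1]^m$, so it lies in $B$. Hence $(\sigma(h_t),\mu)$ is a legal
choice, and she plays it as a mixture of vertices. After seeing $\beta,s',b'$,
she draws $\alpha$ from its conditional law under the chosen vertex and extends
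$h_t$. Given the earlier rounds and $\beta$, the triple $(\alpha,s',b')$ then has
law $\mu_\beta$. From time $T$ on, she plays $\zeta$-optimally, for some
$\zeta>0$.

Fix any strategy of Player~2 and let $\pi=\Prob(T<\infty)$. The history $h_t$
follows $\sigma$ up to time $T$. If $T=\infty$, then $b_\infty=b^*$, and
$a(h_t)\ge b^*-\eps\one$ for all $t$ by property~3. So Player~1 wins almost
surely on this event. Property~1 gives
\begin{equation}\label{eq:lose}
 \Prob(\text{Player~1 loses})\le
 \zeta+\pi D^*+\E[\Psi(x_T,y_T)\one\{T<\infty\}].
\end{equation}

\smallskip\noindent\emph{Part (b): the estimate.}
Let $|x|\le r$, and let $X,Y$ be as in Lemma~\ref{lem:round}. The last term of
$\Psi(x+X,Y)$ is at most $6L$ times the integrand of that lemma. Since $X$ and
$Y$ have mean zero,
\[
 \E\,\Psi(x+X,Y)\le\Psi(x,0)-(\eta-6L\kappa)\,\E|X|^2
 =\Psi(x,0)-\tfrac\eta2\,\E|X|^2.
\]
Put $e_t=\E\sum_{t'<t\wedge T}|x_{t'+1}-x_{t'}|^2=\E|x_{t\wedge T}-x_0|^2$.
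Summing over rounds gives
\[
 \E\,\Psi(x_{t\wedge T},y_{t\wedge T})\le\Psi(x_0,0)-\eta\,e_t/2.
\]
Lemma~\ref{lem:round} also gives $\Prob(y_{t\wedge T}\ne0)\le e_t/r^2$. Since
$|x_0|\le r/2$, Chebyshev's inequality gives
$\Prob(|x_{t\wedge T}|>r)\le4e_t/r^2$. Hence $\Prob(T\le t)\le5e_t/r^2$. On the
event $T>t$ we have $\Psi(x_t,y_t)\ge-\eps/2$. Let $c=\eta r^2/10$. Letting
$t\to\infty$, we obtain
\[
 \E[\Psi(x_T,y_T)\one\{T<\infty\}]\le\Psi(x_0,0)-c\pi+(1-\pi)\,\eps/2.
\]
Insert this in~\eqref{eq:lose}. As the strategy of Player~2 was arbitrary,
\[
 D^*\le\zeta+\Psi(x_0,0)+\max\{D^*-c,\ \eps/2\}.
\]
Let $\zeta\to0$ and $a_0\to a^*$, so that $\Psi(x_0,0)\to0$. Since $c>0$, we
conclude that $D^*\le\eps/2$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:pareto}]
We express the objective of the promise game in the form required by
Theorem~\ref{thm:value}. It suffices to do so on plays where $b_\infty$ exists.
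In both steps of a round, the weights and priorities depend only on the current
pair $(b,s)$.
\begin{itemize}
\item If $f_i$ is a mean-payoff with weights $w_i$, use one dimension of the same
kind with weight $(w_i(s)-b_i+\eps)/3$.
\item If $f_i$ is the indicator of $\Omega_i$, use the weights and priorities of
$\Omega_i$ when $b_i>\eps$, and replace them by $0$ otherwise. Add a lim-inf
dimension with weight $-1$ when $b_i>1+\eps$, and $0$ otherwise.
\end{itemize}
The conjunction of the parity conditions is $\omega$-regular, so a product with a
deterministic parity automaton turns it into a single one. By
Theorem~\ref{thm:value}, we can compute
\[
 P=\big\{\max\{b-4\eps\one,0\}\ \big|\ b\in B,\ U(b,s)\ge1-\eps\big\}.
\]
Theorem~\ref{thm:reduction}(a) gives $P\subseteq\Ach(s)$. Rounding any
$a\in\Ach(s)$ up to the grid, Theorem~\ref{thm:reduction}(b) gives $a'\in P$ with
$a\le a'+4\eps\one$. It remains to replace $\eps$ by $\eps/4$.

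For the space bound, note that the formula in the proof of
Theorem~\ref{thm:value} refers to the transitions only through $\Pre$. In the
promise game, each entry of $\Pre(u)$ is the optimum of a linear program of
exponential size. Primal and dual solutions give it an existential definition,
with no need to list vertices. Without parity conditions, each test
$U(b,s)\ge1-\eps$ is thus a sentence of exponential size with a bounded number of
alternations. Theorem~\ref{thm:reals} decides it in exponential space. \qed
\end{proof}

\section{Conclusion}

For mean-payoff objectives, both questions of~\cite{CDHR10} have algorithmic
answers in all finite concurrent stochastic games. Conjunctions of thresholds can
be solved exactly, even together with a parity condition, and Pareto curves can
be computed to any precision.

Three questions remain. (A)~We do not know whether the complexity bounds are
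tight, or whether the mesh $\theta$ must be exponentially small in the number of
states. (B)~Theorem~\ref{thm:value} computes the value, but does not decide
whether some strategy attains it. (C)~Lemma~\ref{lem:counters} allows a deficit
that grows linearly with time, so our algorithms do not cover energy objectives.

\end{document}
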